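\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rk}{Remark}
\newcommand\op[1]{\mathop{\rm #1}\nolimits}
\newcommand\p{\partial}
\newcommand\R{{\mathbb R}}
\newcommand\EL{\op{EL}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cI{{\mathcal I}}
\newcommand\cK{{\mathcal K}}
\newcommand\cO{{\mathcal O}}
\newcommand\cU{{\mathcal U}}
\newcommand\cV{{\mathcal V}}

\begin{document}

\title{Variationality of Conformal Geodesics in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimension 3 unparametrized conformal geodesics are the extremals of the total torsion, while in higher
dimensions their equation has no variational multiplier matrix. We prove that nevertheless, for every conformal
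structure of dimension $n\ge3$, they are locally precisely the extremals of a Lagrangian of order at most 15,
without auxiliary variables. The Euler--Lagrange system can be made differentially equivalent to the
equation of conformal geodesics if and only if $n$ is odd; for parametrized curves, if and only if $n$ is even.
We also construct a Lagrangian on the whole manifold, for which conformal geodesics are extremals isolated from all
the others, and show that for $n>3$ no covariant Lagrangian of any order solves the unparametrized problem.
\end{abstract}

\maketitle

Conformal geodesics are the distinguished curves of conformal geometry, used in relativity to reach
conformal infinity \cite{FS}. A variational principle having exactly these curves as extremals has so far been
known only in dimension 3. The purpose of this paper is to supply one in every higher dimension.

\section{Conformal geodesics}\label{S1}

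Let $(M,g)$ be a smooth pseudo-Riemannian manifold of dimension $n\ge3$, with Levi-Civita connection $\nabla$ and
Schouten tensor $P=\frac1{n-2}\bigl(\op{Ric}-\frac{R}{2(n-1)}g\bigr)$. All curves are oriented and non-null;
$u$ denotes the velocity, $a=\nabla_uu$ and $|u|^2=g(u,u)$. Parametrized conformal geodesics are the solutions of
 \begin{equation}\label{par}
\nabla_ua=\frac{3g(u,a)}{|u|^2}a-\frac{3|a|^2}{2|u|^2}u+|u|^2P^\sharp u-2P(u,u)u.
 \end{equation}
Forgetting the parameter leaves $n-1$ equations, which in terms of the arc length read
 \begin{equation}\label{unpar}
E:=\bigl(\nabla_ua-|u|^2P^\sharp u\bigr)^\perp=0,
 \end{equation}
where $\perp$ is the projection to $u^\perp$. Both families of curves depend only on $[g]$, see \cite{BE}.

A Lagrangian $L$ is a smooth function of finitely many derivatives of the curve, and its extremals are the solutions of
the Euler--Lagrange equation $\EL(L)=0$. We use neither constraints nor additional unknowns.
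There are three ways in which $L$ can solve the inverse problem for an equation $E=0$, each implying the previous one.

$1^\circ.$ $L$ {\em realizes\/} the equation if its extremals are precisely the solutions.

$2^\circ.$ $L$ realizes it {\em strictly\/} if $\EL(L)=\cA(E)$ and $E=\cB(\EL(L))$ for some linear operators
$\cA,\cB$ in total derivatives. In other words, the two systems have the same differential consequences.

$3^\circ.$ $L$ realizes it {\em classically\/} if, moreover, $\cA$ and $\cB$ are matrices (have order zero).

\medskip

For $n=3$, Kruglikov, Matveev and Steneker \cite{KMS} and, independently, Marugame \cite{TM} proved that the total torsion
$\int\tau\,ds$ realizes \eqref{unpar} classically; the flat case goes back to \cite{BF}.
Kruglikov \cite{K} then showed that for $n>3$ neither \eqref{par} nor \eqref{unpar} has a classical realization;
see also \cite{KSS}. The Lagrangians of \cite{BE,DK} exist in every dimension, but under the standard variations
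their extremals are not the conformal geodesics.

The argument of \cite{K} concerns the case where $\EL(L)$ itself has order 3, so that $L$ reduces to order 2.
It does not cover questions $1^\circ$ and $2^\circ$. Our main result answers both of them locally.

 \begin{theorem}\label{Thm}
Let $(M,[g])$ have dimension $n\ge3$ and any signature. In a chart $(x^0,\dots,x^{n-1})$ let $\cO$ be any
relatively compact open subset of the manifold of non-null 2-jets of curves with $\dot x^0>0$.
 \begin{itemize}
\item[(i)] There is a Lagrangian of order at most $15$, smooth on all jets over $\cO$, whose extremals are precisely the
unparametrized conformal geodesics. For odd $n$ it realizes \eqref{unpar} strictly. For even $n$ no Lagrangian of any
order realizes \eqref{unpar} strictly, even near a short arc of a solution.
\item[(ii)] The same holds for the parametrized equation \eqref{par}, with a time-independent Lagrangian and with
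the words ``odd'' and ``even'' interchanged.
 \end{itemize}
 \end{theorem}

Here the curves considered are those whose 2-jets lie in $\cO$; their higher derivatives are unrestricted.
The chart and the bound on 2-jets can be dropped if we restrict higher derivatives instead.

 \begin{theorem}\label{ThmG}
On every conformal manifold of dimension $n\ge3$ there exist a Lagrangian $L$, smooth on all jets of non-null curves,
an integer $K$, and an open set $\cU$ of $K$-jets containing the jets of all conformal geodesics, with the following property.
Every conformal geodesic is an extremal of $L$, and every connected extremal whose $K$-jet meets $\cU$ is a conformal geodesic.
In particular, $L|_\cU$ realizes the equation on the whole of $M$. This holds for both \eqref{par} and \eqref{unpar}.
 \end{theorem}

These Lagrangians depend on auxiliary choices, and the global one is not strict. Neither feature can be avoided.
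For $n>3$ we show that the unparametrized problem in flat space has no isometry invariant solution of any order, and that a
strict realization may fail to exist near a closed conformal geodesic (Theorem~\ref{ThmN}).

 \begin{rk}
Differential operators are admitted as multipliers in the formulation of the inverse problem in \cite{Kh}. There, extending
\cite{H}, a Lagrangian is built from a presymplectic form, but it may have extra extremals. Degenerate and constrained
inverse problems are studied in \cite{Ch}.
Our constructions borrow three ideas from other subjects: recovering the state of a system from derivatives of an
output \cite{Ae,GK}, exchanging two embeddings by triangular automorphisms \cite{Ka}, and inverting generic
underdetermined linear operators by differential operators \cite[\S2.3.8]{Gr}. No result of these papers is used in the proofs.
 \end{rk}

Section \ref{S2} collects two obstructions that are valid in any order. In Section \ref{S3} we solve the local problem for
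arbitrary systems with at least two unknowns and deduce Theorem \ref{Thm}. The global Lagrangian is defined in
Section \ref{S4}, and Theorem \ref{ThmG} is proved in Section \ref{S5}. The last section deals with invariance and closed curves.

\section{The inverse variational problem}\label{S2}

Consider a system on $y=(y^1,\dots,y^m)$ of the form
 \begin{equation}\label{ODE}
E:=y^{(k)}-f\bigl(x,y,\dots,y^{(k-1)}\bigr)=0.
 \end{equation}
For graphs over $x=x^0$, equation \eqref{unpar} takes this form with $k=3$, $m=n-1$.
We write $D$ for the total derivative, $\ell_F$ for the linearization of a differential expression $F$, and $\ell=\ell_E$.
Recall that $\ell_{\EL(L)}$ is formally self-adjoint (the Helmholtz condition, see \cite[Ch.~5]{O}).

The functions $x,y,\dots,y^{(k-1)},E,DE,\dots$ are coordinates on the jet spaces. By Hadamard's lemma, the functions that vanish
on all solutions form the ideal $\cI$ generated by the components of $D^jE$, $j\ge0$. So a realization is strict exactly when
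the components of $D^j\EL(L)$ generate $\cI$.

Split the unknowns into two groups, $y=(p,q)$. A substitution
 $$
(p,q)\mapsto(\tilde p,\tilde q)=\bigl(p+\phi(x,q,q',\dots,q^{(s)}),\,q\bigr)
 $$
will be called {\em triangular}. Its inverse has the same form, so it induces a bijection of curves and an automorphism
of the algebra of differential functions commuting with $D$.

 \begin{lemma}\label{tri}
A triangular substitution preserves the differential ideal generated by the Euler--Lagrange expressions of any Lagrangian.
In particular, it preserves the extremals.
 \end{lemma}

 \begin{proof}
The chain rule and integration by parts give
$\frac{\delta L}{\delta p}=\frac{\delta L}{\delta\tilde p}$ and
$\frac{\delta L}{\delta q}=\frac{\delta L}{\delta\tilde q}+\ell_\phi^*\bigl(\frac{\delta L}{\delta\tilde p}\bigr)$.
These relations can be solved for the derivatives in the new variables.
 \end{proof}

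The next statement extends to all orders the parity argument of \cite[Proposition 2]{KMS} and \cite{K}.
The form in it is the usual presymplectic form of a Lagrangian; the point is its nondegeneracy.

 \begin{prop}\label{P1}
Let $L$ realize \eqref{ODE} strictly near the jets of a solution $\gamma$ defined on an open interval.
Then the space $\cK$ of solutions of $\ell v=0$ along $\gamma$ carries a symplectic form. Hence $km=\dim\cK$ is even.
If $\gamma$, $E$ and $\EL(L)$ are 1-periodic in $x$, the shift $x\mapsto x+1$ preserves this form.
 \end{prop}

 \begin{proof}
Let $Q=Q^*$ be the linearization of $\EL(L)$ along $\gamma$. Linearizing the identities in $2^\circ$ gives
$Q=A\ell$ and $\ell=BQ$ for linear differential operators $A,B$. Thus $\ker Q=\cK$ and $\ell^*=QB^*$.

Call $\chi$ a step if it equals $0$ near the left end of the interval and $1$ near the right end. For $v,w\in\cK$ put
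 $$
\Omega(v,w)=\int\langle Q(\chi v),w\rangle\,dx.
 $$
The integrand has compact support. The difference of two steps has compact support, so integration by parts shows that
$\Omega$ does not depend on $\chi$. This proves the claim about the shift.
Take a step $\psi$ with $\op{supp}\psi'$ entirely to the right of $\op{supp}\chi'$. Then
 $$
\Omega(v,w)=\int\langle Q(\chi v),(1-\psi)w\rangle\,dx=\int\langle\chi v,Q((1-\psi)w)\rangle\,dx
=-\int\langle v,Q(\psi w)\rangle\,dx=-\Omega(w,v).
 $$

Suppose $\Omega(v,\cdot)=0$. Solve $\ell^*\eta=Q(\chi v)$ with $\eta=0$ near the left end. The right-hand side is orthogonal to $\cK$,
so near the right end the Lagrange boundary form of $\ell$ pairs $\eta$ to zero with every $w\in\cK$. The $(k-1)$-jet of $w$ at a
point is arbitrary and $\ell$ is monic, so $\eta=0$ near the right end too.
Now $Q(\chi v-B^*\eta)=0$. Therefore $\chi v-B^*\eta$ lies in $\cK$ and vanishes near the left end, hence everywhere.
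Near the right end it equals $v$, so $v=0$.
 \end{proof}

For a single unknown there is an obstruction even to $1^\circ$.

 \begin{prop}\label{P2}
Let $m=1$, $k=3$, and let $\Delta$ be a differential function with self-adjoint linearization, smooth on all jets over
a nonempty open set of 2-jets. If all solutions of \eqref{ODE} satisfy $\Delta=0$, then so does some curve that is not a solution.
 \end{prop}

 \begin{proof}
A solution passes through every 2-jet. So if $\Delta$ has order at most 2, then $\Delta\equiv0$.
Otherwise $\ell_\Delta=\sum_{j\le r}c_jD^j$ with $r\ge3$ and $c_r\not\equiv0$. The two top coefficients of $\ell_\Delta=\ell_\Delta^*$
show that $r$ is even and $2c_{r-1}=rDc_r$. As $c_{r-1}$ has order at most $r$, the function $c_r$ does not depend on $y^{(r)}$.
Thus $\Delta$ is affine in $y^{(r)}$, and every $(r-1)$-jet with $c_r\ne0$ extends to a solution of $\Delta=0$.
Since $r-1\ge3$, we can choose this jet with $E\neq0$.
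 \end{proof}

In particular, Theorem \ref{Thm}(i) has no analogue for circles in the plane.

\section{The case of a coordinate chart}\label{S3}

The mechanism can be seen on the system $y_1''+y_2'=0$, $y_2''+y_2=0$, a standard example without a multiplier matrix
\cite{D,HU}. It is differentially equivalent to $y_2=y_1'''$, $y_1^{(4)}+y_1''=0$. By Lemma \ref{tri} it is therefore strictly realized by
 $$
L=\tfrac12\bigl((y_1'')^2-(y_1')^2\bigr)+\tfrac12\bigl(y_2-y_1'''\bigr)^2.
 $$
After a preliminary substitution, every system allows a similar elimination.

 \begin{theorem}\label{ThmO}
Let $m\ge2$ and let $\cO\ne\emptyset$ be a relatively compact open subset of the domain of $f$.
 \begin{itemize}
\item[(a)] System \eqref{ODE} is realized by a Lagrangian of order at most $4k-1$, smooth on all jets over $\cO$.
\item[(b)] It has a strict realization on all jets over $\cO$ if and only if $km$ is even. The order can then be taken at most
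$6k-3$ for even $m$, and at most $7k-3$ for odd $m$.
 \end{itemize}
If $f$ does not depend on $y^1$, it suffices that $\cO$ be relatively compact modulo translations of $y^1$,
and the Lagrangians can be chosen independent of $y^1$.
 \end{theorem}

Multiplying $f$ by a cut-off function equal to 1 on $\cO$, we may assume that $f$ is defined everywhere and has compact support.
We construct the Lagrangians for this system on the entire jet space, and then restrict them.
Put $Y=(y,\dots,y^{(k-1)})\in\R^{km}$ and write the system as $Y'=F(x,Y)$. All its solutions extend to $\R$.

Let $m_0=\lfloor m/2\rfloor$ and $y=(p,q)$ with $p\in\R^{m-m_0}$, $q\in\R^{m_0}$, where $y^1$ is a component of $p$.
We regard $\R^{m_0}$ as a coordinate subspace of $\R^{m-m_0}$. Our first triangular substitution replaces $p$ by
 \begin{equation}\label{out}
h=H(x,Y):=p+\mu^{\frac12-k}\cos(\mu x)\,q,
 \end{equation}
where $\mu$ is a large constant. Set $s=4k-2$.

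 \begin{lemma}\label{obs}
For large $\mu$ there is an everywhere defined smooth function $\sigma(x,h,\dots,h^{(s)})$ with values in $\R^{km}$
such that $\sigma=Y$ on every solution.
 \end{lemma}

 \begin{proof}
On solutions each $y^{(j)}$ is a function of $(x,Y)$, independent of $\mu$, with bounded $Y$-derivative.
Let $O(\mu^{-\alpha})$ denote a smooth function of $(x,Y)$ whose $Y$-derivative is bounded by a constant times $\mu^{-\alpha}$.
By the Leibniz rule,
 \begin{equation}\label{low}
h^{(j)}=p^{(j)}+O(\mu^{-1/2}),\qquad 0\le j<k,
 \end{equation}
and the first $m_0$ components of $h$ satisfy
 \begin{equation}\label{high}
\mu^{k-\frac12-j}h^{(j)}=\sum_{i=0}^{k-1}\binom ji\cos^{(j-i)}(\mu x)\,\mu^{-i}q^{(i)}+O(\mu^{\frac12-k}),
\qquad 2k-1\le j\le4k-2.
 \end{equation}

The $2k\times k$ matrix $T(\vartheta)=\bigl[\binom ji\cos^{(j-i)}\vartheta\bigr]$ has rank $k$ for every $\vartheta$.
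Indeed, let $T(\vartheta)c=0$ with $c\in\R^k$, and consider the polynomial $\pi(j)=\sum_i\binom ji\mathrm i^{-i}c_i$ of degree
less than $k$, where $\mathrm i=\sqrt{-1}$. Then $\op{Re}\bigl(\mathrm i^je^{\mathrm i\vartheta}\pi(j)\bigr)=0$ for $2k$ consecutive
integers $j$. The $k$ even values of $j$ annihilate the real part of $e^{\mathrm i\vartheta}\pi$, and the $k$ odd values annihilate
its imaginary part. Hence $\pi=0$ and $c=0$.

So $T$ has a smooth periodic left inverse. Apply it to \eqref{high} and multiply the $i$-th row of the result by $\mu^i$.
This gives a linear combination of derivatives of $h$ equal to $q^{(i)}+O(\mu^{-1/2})$.
Together with \eqref{low} we obtain a linear map $\Lambda(x)$ such that on solutions
 $$
\Lambda(x)(h,\dots,h^{(s)})=Y+O(\mu^{-1/2})=:\Phi_x(Y).
 $$
For large $\mu$ we have $\|\p_Y\Phi_x-1\|\le\frac12$ everywhere. Then $\Phi_x$ is a diffeomorphism of $\R^{km}$ depending
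smoothly on $x$, and we put $\sigma=\Phi_x^{-1}\circ\Lambda(x)$.
 \end{proof}

 \begin{proof}[Proof of Theorem \ref{ThmO}]
Let $\sigma_q$ be the part of $\sigma$ that corresponds to $q$, and put $z=q-\sigma_q$. The substitution $(h,q)\mapsto(h,z)$ is triangular.

(a) The expression
 $$
G=\bigl(D\sigma-F(x,\sigma),\ h-H(x,\sigma)\bigr)
 $$
involves only $h$ and has order at most $s+1$. Solutions satisfy $z=0$, $G=0$. Conversely, if $G=0$ along a curve, then $\sigma$ is
the $(k-1)$-jet of a solution with the same $h$. If also $z=0$, this solution has the same $q$, so it coincides with the curve.
Using Euclidean norms, take
 \begin{equation}\label{Lcub}
L=z^1\bigl(\|z\|^2+\|G\|^2\bigr).
 \end{equation}
As $L\in\cI^3$, all solutions are extremals. In the variables $(h,z)$ we have
 $$
\frac{\delta L}{\delta z^1}=2(z^1)^2+\|z\|^2+\|G\|^2.
 $$
By Lemma \ref{tri}, every extremal thus satisfies $z=0$, $G=0$.

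(b) Necessity is Proposition \ref{P1}. Let $km$ be even. Put $N_\alpha=2k$ for $1\le\alpha\le m_0$, except that $N_{m_0}=3k$ if $m$ is odd.
All $N_\alpha$ are even and their sum is $km$. Let $C(x,Y)\in\R^{km}$ be the initial data at $x=0$ of the solution through $(x,Y)$,
and let $Y(x,C)$ be the inverse map. Label the components of $C$ as $C_{\alpha j}$, $0\le j<N_\alpha$, with $C_{10}=y^1(0)$.
Define
 $$
w^\alpha=z^\alpha+\sum_{j<N_\alpha}C_{\alpha j}(x,\sigma)\frac{x^j}{j!},\qquad
c_{\alpha j}=\sum_{i=j}^{N_\alpha-1}\frac{(-x)^{i-j}}{(i-j)!}D^iw^\alpha,\qquad
v=h-H\bigl(x,Y(x,c)\bigr).
 $$
Since $\sigma$ involves only $h$, and $c$ only $w$, the substitutions $(h,z)\mapsto(h,w)\mapsto(v,w)$ are triangular.

On the solution with initial data $C$ we have $w^\alpha=\sum_jC_{\alpha j}x^j/j!$, whence $c=C$ and $v=0$. As $C$ is arbitrary,
our substitutions map the solutions of \eqref{ODE} bijectively onto the solutions of
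 \begin{equation}\label{nf}
v=0,\qquad D^{N_\alpha}w^\alpha=0\quad(1\le\alpha\le m_0).
 \end{equation}
By Hadamard's lemma the left-hand sides of \eqref{nf} generate the differential ideal $\cI$.
Up to sign, they are the Euler--Lagrange expressions, in the variables $(v,w)$, of
 \begin{equation}\label{Lquad}
L=\frac12\|v\|^2+\frac12\sum_\alpha\bigl(D^{N_\alpha/2}w^\alpha\bigr)^2.
 \end{equation}
By Lemma \ref{tri} this Lagrangian, written in terms of $y$, realizes \eqref{ODE} strictly. Its order is at most $s+\max N_\alpha-1$.

Finally, let $f$ be independent of $y^1$, and choose the cut-off function independent of $y^1$ as well. The bounds in Lemma \ref{obs}
still hold. Adding a constant to $y^1$ adds the same constant to $h^1$, $w^1$, $c_{10}$ and the $y^1$-entry of $\sigma$, and it changes no
other component of $h,w,c,\sigma$. So $z$, $G$, $v$ and $Dw$ are unchanged, and with them \eqref{Lcub} and \eqref{Lquad}.
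 \end{proof}

 \begin{proof}[{\bf Proof of Theorem \ref{Thm}}]
For (i) apply Theorem \ref{ThmO} with $k=3$, $m=n-1$. The form $L\,dx^0$ is a reparametrization invariant Lagrangian.
For odd $n$ we use \eqref{Lquad}, of order at most 15. For even $n$ we use \eqref{Lcub}, of order at most 11, and
Proposition \ref{P1} excludes a strict realization.

For (ii) take $x^0$ as the independent variable and $t,x^1,\dots,x^{n-1}$ as the unknowns. Then \eqref{par} becomes a system \eqref{ODE}
with $k=3$, $m=n$, whose right-hand side does not depend on $y^1=t$. The last part of Theorem \ref{ThmO} gives a time-independent
Lagrangian $L\dot x^0\,dt$. By Proposition \ref{P1} strictness is impossible when $3n$ is odd.
 \end{proof}

\section{The global Lagrangian}\label{S4}

The coordinate direction $z^1$ in \eqref{Lcub} has no global meaning. We replace it by a generic normal vector field that depends on the
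2-jet of the curve and is allowed to vanish.

Let $J^j$ be the manifold of $j$-jets of non-null curves in $M$, and $\cE^j\subset J^j$ the closed submanifold of jets of solutions.
For \eqref{unpar} let $N=u^\perp$, and let $D$ be the normal covariant derivative with respect to the arc length $s$.
For \eqref{par} let $N=TM$, $D=\nabla_u$, $s=t$, and let $E$ be the difference of the two sides.
In both cases $N$ is a vector bundle of rank $m\ge2$ over $J^2$, and the solutions are the trajectories of a nowhere vanishing
vector field on $J^2$. Along solutions the linearization of $E$ is an operator
 $$
\ell=D^3+A_2D^2+A_1D+A_0
 $$
whose coefficients are sections of $\op{End}N$ over $J^2$. Solutions of $\ell v=0$ will be called Jacobi fields.
Fix a positive definite metric $\langle\,,\rangle$ on $N$, with norm $\|\cdot\|$, and put $d=\dim J^2$, $l=d+3m+1$.

 \begin{lemma}\label{gen}
There is a section $\xi$ of $N$ over $J^2$ such that, for every $\theta\in J^2$ and every nonzero Jacobi field $v$ along the
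solution through $\theta$, the $l$-jet of $\xi\wedge v$ along this solution is nonzero at $\theta$.
 \end{lemma}

 \begin{proof}
Embed $J^2$ into a Euclidean space and take finitely many sections spanning $N$ at each point. Their products with polynomials of degree
at most $l$ span a finite-dimensional space $\cV$. Since the flow has no fixed points, the map
$\cV\ni\xi\mapsto(\xi,D\xi,\dots,D^l\xi)(\theta)$ is onto for each $\theta$.

The pairs $(\theta,v)$, with $v$ normalized to have a unit 2-jet at $\theta$, form a manifold of dimension $d+3m-1$.
Stratify it by the vanishing order $\nu\in\{0,1,2\}$ of $v$ at $\theta$. As $m\ge2$, locally on a stratum we can choose
$\beta\in\Lambda^2N^*$ with $\beta(\cdot,D^\nu v)\neq0$ at $\theta$. For $\nu\le j\le l$ we have at this point
 $$
\beta\bigl(D^j(\xi\wedge v)\bigr)=\binom j\nu\beta\bigl(D^{j-\nu}\xi\wedge D^\nu v\bigr)+\text{terms with lower derivatives of }\xi.
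 $$
So the vanishing of the $l$-jet imposes at least $l-1$ independent linear conditions on $\xi\in\cV$.
The offending triples $(\xi,\theta,v)$ therefore lie in countably many manifolds of dimension at most
$\dim\cV+(d+3m-1)-(l-1)=\dim\cV-1$. Their projection to $\cV$ has measure zero.
 \end{proof}

Fix such a $\xi$. Its own $l$-jet along solutions is nowhere zero.

 \begin{lemma}\label{inv}
There is an operator $B=\sum_{j\le l-3}B_jD^j$, with coefficients on $J^2$, such that $B\ell(\epsilon\xi)=\epsilon\xi$ for
every function $\epsilon$ along any solution.
 \end{lemma}

 \begin{proof}
Jacobi fields form a vector bundle of rank $3m$ over $J^2$. By Lemma \ref{gen} the bundle map sending $v$ to the $l$-jet of
$\xi\wedge v$ is injective, so it has a smooth left inverse. This gives an operator $R$ of order at most $l$ with
$R(\xi\wedge v)=v$ for all Jacobi fields $v$. Divide the operator $v\mapsto v-R(\xi\wedge v)$ by the monic operator $\ell$.
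The remainder has order at most 2 and annihilates all Jacobi fields, so it is zero. Thus
$v-R(\xi\wedge v)=B\ell v$ for every section $v$ along a solution. Now take $v=\epsilon\xi$.
 \end{proof}

The operators $B$ and $\ell$ make sense along arbitrary curves, because their coefficients are defined on $J^2$. Put
 $$
b=BE,\qquad e=E-\ell b,\qquad U=(b,e).
 $$
Since $E=e+\ell b$, the components of $U$ and their total derivatives locally generate $\cI$. Our Lagrangian is
 \begin{equation}\label{LL}
L\,ds=\langle\xi,b\rangle\bigl(\|b\|^2+\|e\|^2\bigr)\,ds.
 \end{equation}
It is smooth on all of $J^{l+3}$, and $\EL(L)$ is a section of $N^*$ of order at most $r=2(l+3)$.

\section{The proof}\label{S5}

We prove Theorem \ref{ThmG} for the Lagrangian \eqref{LL}. As $L\in\cI^3$, every conformal geodesic is an extremal.
For the converse we need only one component of the Euler--Lagrange equation, namely $\Psi=\EL(L)(\xi)$.

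 \begin{lemma}\label{var}
We have $\Psi=\|\xi\|^2\|U\|^2+2\langle\xi,b\rangle^2+\rho$ with $\rho\in\cI^3$.
 \end{lemma}

 \begin{proof}
Vary an arbitrary curve along $\epsilon\xi$, where $\epsilon$ has compact support. Write $\equiv_j$ for equality modulo expressions
$\sum_ic_iD^i\epsilon$ with $c_i\in\cI^j$. We have $\delta E\equiv_1\ell(\epsilon\xi)$. The variations of $D$ and of the
coefficients of $B$ and $\ell$ enter $\delta b$ and $\delta e$ multiplied by elements of $\cI$. Hence, by Lemma \ref{inv},
 $$
\delta b\equiv_1B\ell(\epsilon\xi)\equiv_1\epsilon\xi,\qquad
\delta e\equiv_1\ell(\epsilon\xi)-\ell(\epsilon\xi)=0.
 $$
The variations of $\xi$, $\langle\,,\rangle$ and $ds$ in \eqref{LL} are multiplied by elements of $\cI^3$. Therefore
 $$
\delta(L\,ds)\equiv_3\epsilon\bigl(\|\xi\|^2\|U\|^2+2\langle\xi,b\rangle^2\bigr)\,ds.
 $$
It remains to integrate by parts and use $D\cI^3\subset\cI^3$.
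 \end{proof}

The function $\rho$ has order at most $r$, so locally it is bounded by a constant times $\max_{j\le r-3}\|D^jE\|^3$.
Using $E=e+\ell b$ we get, locally uniformly on jets,
 \begin{equation}\label{key}
\|\xi\|^2\|U\|^2\le|\Psi|+C\max_{j\le r}\|D^jU\|^3.
 \end{equation}
The cubic term contains higher derivatives, and $\xi$ may vanish. We deal with both difficulties by interpolation. Put
 $$
A=2l+3r,\qquad K=2A+2l+r+2.
 $$

 \begin{lemma}\label{isol}
Every $\theta_0\in\cE^K$ has a neighborhood in $J^K$ such that $U(\theta)=0$ whenever $\theta$ lies in this neighborhood and
is the $K$-jet of an extremal.
 \end{lemma}

 \begin{proof}
Choose coordinates in which the curves near $\theta_0$ are graphs over a variable $x$ (for \eqref{par}, the parameter), and an
orthonormal trivialization of $N$. In \eqref{key} we may replace $D$ by $d/dx$.
For $\theta$ in a small compact neighborhood of $\theta_0$ let $\gamma_\theta$ be the polynomial graph of degree at most $K$ with jet
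$\theta$. We shift $x$ so that this jet is attained at $0$, and consider $|x|\le\delta_0$ for a fixed small $\delta_0\le1$.
Along $\gamma_\theta$ the derivatives of $\xi,U,\Psi$ of each order are bounded uniformly in $\theta$.

Let $[\,\cdot\,]_\delta$ be the supremum norm on $|x|\le\delta\le\delta_0$, and put $\varphi_\theta(\delta)=[U]_\delta$.
Below, the positive constants $c,C$ do not depend on $\theta$ or $\delta$.
Let $\Xi$ and $T$ be the Taylor polynomials of degree $K$ of $\xi$ and $U$ at $0$. Compactness of the unit sphere in a space of polynomials of
bounded degree, followed by rescaling, gives
 $$
[T^{(j)}]_\delta\le C\delta^{-j}[T]_\delta,\qquad
\bigl[\|\Xi\|\,\|T\|\bigr]_\delta\ge c[\Xi]_\delta[T]_\delta,\qquad [\Xi]_\delta\ge c\delta^l.
 $$
The last inequality holds near $\theta_0$ because the $l$-jet of $\xi$ is nonzero at $\theta_0$. With Taylor's formula these imply
 \begin{equation}\label{interp}
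\max_{j\le r}[U^{(j)}]_\delta\le C\delta^{-r}\bigl(\varphi_\theta(\delta)+\delta^{K+1}\bigr),\qquad
\delta^l\varphi_\theta(\delta)\le C\bigl[\|\xi\|\,\|U\|\bigr]_\delta+C\delta^{K+1}.
 \end{equation}

Suppose that $\theta$ is the $K$-jet of an extremal. As $\Psi$ has order at most $r$, its $(K-r)$-jet along $\gamma_\theta$ vanishes
at $0$, so $[\Psi]_\delta\le C\delta^{K-r+1}$. Substitute this and \eqref{interp} into \eqref{key}, and divide by $\delta^{2l}$.
Since $K-r+1-2l=2A+3$, we obtain
 \begin{equation}\label{gap}
\varphi_\theta(\delta)^2\le C_0\bigl(\delta^{-A}\varphi_\theta(\delta)^3+\delta^{2A+3}\bigr).
 \end{equation}
If $2C_0\delta<1$, then \eqref{gap} excludes the equality $\varphi_\theta(\delta)=\delta^{A+1}$.

Because $\theta_0$ is the jet of a solution, $\varphi_{\theta_0}(\delta)\le C\delta^{K-r+1}$. Hence we can fix $\delta_1\le\delta_0$ with
$2C_0\delta_1<1$ and $\varphi_{\theta_0}(\delta_1)<\delta_1^{A+1}$. The inequality $\varphi_\theta(\delta_1)<\delta_1^{A+1}$ persists for
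$\theta$ in a neighborhood of $\theta_0$. If such a $\theta$ is the jet of an extremal, continuity in $\delta$ forces
$\varphi_\theta(\delta)<\delta^{A+1}$ for all $0<\delta\le\delta_1$. Letting $\delta\to0$ gives $U(\theta)=0$.
 \end{proof}

 \begin{proof}[{\bf Proof of Theorem \ref{ThmG}}]
Let $\cU$ be the union of the open neighborhoods provided by Lemma \ref{isol}, and let $\gamma$ be a connected extremal.
On the open set of parameters where $j^K\gamma\in\cU$ we have $U=0$, hence $E=e+\ell b=0$.
This set thus coincides with the closed set where $j^K\gamma\in\cE^K$. So it is either empty or the whole interval.
 \end{proof}

\section{On invariance and closed curves}\label{S6}

In dimension 3 the Euler--Lagrange expression of $\tau\,ds$ is covariant and globally defined, and it realizes
\eqref{unpar} strictly \cite{KMS,TM}. In higher dimensions both of these properties are obstructed, whatever the order of the Lagrangian.

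 \begin{theorem}\label{ThmN}
Let $n\ge4$.
 \begin{itemize}
\item[(a)] Let $g$ be flat, of any signature. Suppose that $\EL(L)$ is smooth on all jets over a nonempty open set of non-null 2-jets and is
invariant under the Killing vector fields. Then $L$ does not realize \eqref{unpar}.
\item[(b)] Every $n$-manifold carries a Riemannian metric with a closed conformal geodesic near which \eqref{unpar} has no strict realization.
 \end{itemize}
 \end{theorem}

Part (a) excludes both conformally invariant Lagrangians and those given by a universal covariant formula in the metric,
as long as they are defined in this sense for flat metrics. Its proof combines symmetric criticality \cite{Pa} with restriction to a subspace,
a device also used in \cite{K}. Part (b) adds to Theorem \ref{Thm} only for odd $n$.

 \begin{proof}
(a) Choose a 2-jet in the given set for which $u$ and $a$ span a nondegenerate plane $\Pi$. Take linear coordinates $(x,y^1)$ on $\Pi$,
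with $dx(u)>0$, and $y^2,\dots,y^m$ on $\Pi^\perp$. Let $\Delta_1,\dots,\Delta_m$ be the components of $\EL(L)$.
The Lie algebra $\mathfrak{so}(\Pi^\perp)$ fixes the jets of all curves in $\Pi$. It has no nonzero invariant covectors on $\Pi^\perp$,
because $\dim\Pi^\perp\ge2$. Hence $\Delta_2,\dots,\Delta_m$ vanish on these jets, and a curve in $\Pi$ is an extremal exactly when
$\Delta_1=0$ along it.

The restriction of $\Delta_1$ to curves in $\Pi$ has self-adjoint linearization, this being a diagonal entry of $\ell_{\EL(L)}$.
The conformal geodesics in $\Pi$ are the solutions of a scalar equation of order 3. If they all are extremals,
Proposition \ref{P2} yields an extremal that is not a conformal geodesic.

(b) Embed $\R/\mathbb Z\times\R^{n-1}$, with coordinates $(x,y_1,\dots,y_{n-1})$, into the manifold. Choose a metric that near
the circle $y=0$ equals
 $$
g=(dx+\alpha)^2+\sum_idy_i^2,\qquad\alpha=\sum_i\alpha_i\,dy_i=y_1(y_2^2+y_3^2)\,dy_1.
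 $$
It differs from the flat metric by $O(|y|^3)$. So the Christoffel symbols are $O(|y|^2)$, the curvature is $O(|y|)$, and the circle is a
conformal geodesic. Modulo $O(|y|^2)$ the linearized Ricci tensor gives
 $$
(n-2)P_{0i}=\op{Ric}_{0i}=\frac12\sum_j\bigl(\p_i\p_j\alpha_j-\p_j^2\alpha_i\bigr)=(-2y_1,\,y_2,\,y_3,\,0,\dots,0)_i.
 $$
Therefore the linearization of \eqref{unpar} along the circle is
 $$
v'''=\kappa^3\op{diag}(-2,1,1,0,\dots,0)\,v,\qquad\kappa=(n-2)^{-1/3}.
 $$
The real parts of its characteristic exponents have minimum $-2^{1/3}\kappa$ and maximum $\kappa$. Thus the spectrum of the monodromy is not
invariant under inversion, and the monodromy preserves no symplectic form. Proposition \ref{P1} finishes the proof.
 \end{proof}

Two questions remain open. Theorem \ref{Thm} restricts the 2-jets of curves, while Theorem \ref{ThmG} allows extra extremals away from
$\cU$. We do not know whether for $n>3$ a single Lagrangian, smooth on all jets of non-null curves in $M$, can have no extra extremals at all.
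We also do not know the least possible order in Theorem \ref{Thm}, and there is no reason to expect that 15 is optimal.

\end{document}
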